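\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\vr}{\varphi}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}
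\newcommand{\Ptop}{P_{\mathrm{top}}}

\begin{document}

\title[Equilibrium states for non-uniformly expanding maps]{Equilibrium states for non-uniformly expanding maps: a short proof of the spectral gap and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Castro and Varandas: for their class of non-uniformly expanding local homeomorphisms and potentials, the transfer operator has a spectral gap on H\"older functions, and there is a unique equilibrium state, whose density with respect to the conformal measure is H\"older. The gap comes from a one-step contraction on functions that have a zero. Existence and uniqueness of the equilibrium state come from a volume estimate for the pressure. The proof uses no cones, hyperbolic times or perturbation theory of operators.
\end{abstract}

\maketitle

\section{Introduction}

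For an expanding map and a H\"older potential, the theory of Sinai, Ruelle and Bowen constructs a unique equilibrium state from the leading eigenvectors of the transfer operator; see \cite{Bo75}. Varandas and Viana \cite{VV10} extended the theory to local homeomorphisms that may contract slightly on part of the space and need not have a Markov partition. For such maps and for potentials close to a constant, Castro and Varandas \cite[Theorem~A]{CV13} proved that the transfer operator has a spectral gap and that the equilibrium state is unique, with H\"older density. Later work, such as \cite{BBCS24}, builds on this theorem.

The original proof has two parts. The gap is obtained from Birkhoff's theorem, by computing the projective metric of a cone and converting projective convergence into H\"older convergence. The variational statements are taken from \cite{VV10}, where they rest on hyperbolic times, non-lacunary Gibbs measures, relative pressure and a version of Ledrappier's absolute continuity theorem.

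There are other routes to each part. The closest to ours is that of Kloeckner \cite{Kl19}. He treats the constant potential, using that a function of mean zero vanishes somewhere, and then applies a quantitative perturbation theorem. If $\theta$ is the mean rate of backward contraction, this reaches potentials of size of order $(1-\theta)^2$, whereas the range in \cite{CV13} is linear in $1-\theta$. Coupling methods are developed in \cite{Kl20}, and an approach to uniqueness through specification in \cite{FO20}.

Here we replace both parts by elementary arguments.
\begin{enumerate}
\item Kloeckner's observation can be applied directly to the weighted operator, if one first chooses an eigenmeasure $\nu$. The operator then contracts a H\"older seminorm on the kernel of $\nu$ in one step. This gives the gap in the whole range of \cite{CV13}, and the same inequality shows that the eigenfunction is positive.
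\item Pulling back balls and adding their volumes bounds the pressure by the growth rates of two transfer operators. This identifies the pressure, and the same bound for nearby potentials gives uniqueness.
\end{enumerate}

Several ingredients are not new. Inequality \eqref{eq.LY} below is the computation behind \cite[Lemma~3.5 and Theorem~4.1]{CV13}. Bounding entropy by volume goes back to Kushnirenko \cite{Ku65}, and our bound is a topological relative of Ruelle's folding entropy inequality, for which see \cite{LW24}. Deducing uniqueness from differentiability of the pressure is classical; see \cite[Chapter~9]{Wa82} and also \cite{GKLM18,Kl20}. We differentiate along Gordin's martingale differences \cite{Go69} and arrive at Ledrappier's fixed point equation \cite{Le74}. The only theorems quoted in our proof are the Schauder--Tychonoff theorem and the variational principle.

One point about the hypotheses needs care. The backward Lipschitz constant $L$ is assumed close to $1$. The inequalities displayed for this purpose in \cite{CV13} do not involve the dimension, but the results of \cite{VV10} used there are proved under a further inequality that does. Our spectral statement needs only the inequalities of \cite{CV13}. Our variational statement also uses a consequence of those of \cite{VV10}, and we show by an example that it is false if this is omitted.

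Section~\ref{s.statements} contains the statements, Section~\ref{s.prelim} the pressure bound, and Section~\ref{s.gap} the proof of the theorem. Section~\ref{s.examples}, which the proof does not use, compares the hypotheses and gives the example.

\section{Statement of the main results}\label{s.statements}

\subsection{Setting}

Let $M$ be a compact connected Riemannian manifold of dimension $m$, and let $f:M\to M$ be a local homeomorphism, with $D=\deg(f)$ preimages for each point. Each $p\in M$ is assumed to have a neighborhood $U_p$ and a constant $L(p)$ such that
$$
d(x,x')\le L(p)\,d(f(x),f(x'))\qquad\text{for } x,x'\in U_p .
$$
Fix $0<\al\le1$. Write $\|\cdot\|_0$ for the uniform norm, $|\cdot|_\al$ for the $\al$-H\"older constant, and $\|\cdot\|_\al=\|\cdot\|_0+|\cdot|_\al$ for the norm of $C^\al(M,\R)$. Put $\osc\phi=\sup\phi-\inf\phi$. The hypotheses of \cite{CV13} on $f$ and on the potential $\phi\in C^\al(M,\R)$ involve an open set $\cA$ and constants $\si>1$, $L\ge1$, $\vep_\phi>0$:
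\begin{itemize}
\item[(H1)] $L(p)\le L$ on $\cA$, and $L(p)<\si^{-1}$ outside $\cA$;
\item[(H2)] $M$ has a finite cover $\cU$ by open sets on which $f$ is injective, and $q<D$ of these sets cover $\cA$;
\item[(P)] $\osc\phi<\vep_\phi$ and $|e^\phi|_\al<\vep_\phi\, e^{\inf\phi}$.
\end{itemize}
The constant $L$ is close to $1$ and $\vep_\phi$ is small, in the following sense. First, $L\le2$, as is also required in \cite[Lemma~3.5]{CV13}. Next, fix any $\de>0$ such that the preimages of points $x,y$ with $d(x,y)<\de$ can be listed as $x_1,\dots,x_D$ and $y_1,\dots,y_D$ with
\begin{equation}\label{eq.pair}
d(x_i,y_i)\le L\,d(x,y)\ \text{ for } i\le q,\qquad
d(x_i,y_i)\le \si^{-1}d(x,y)\ \text{ for } i>q .
\end{equation}
Such a $\de$ exists by Lemma~\ref{l.branches}. Let
$$
[\vr]=\sup_{0<d(x,y)<\de}\frac{|\vr(x)-\vr(y)|}{d(x,y)^\al},
$$
and fix any $N$ such that $|\vr|_\al\le N[\vr]$ for all $\vr$. Subdividing shortest paths shows that every integer $N>\diam(M)/\de$ will do. These are the constants called $\de$ and $m$ in \cite[Section~4.1]{CV13}. We assume
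\begin{equation}\label{eq.tau}
\tau:=e^{\vep_\phi}\,\frac{(D-q)\si^{-\al}+q\,(1+(L-1)^\al)}{D}
+\vep_\phi N L^\al\diam(M)^\al<1 .
\end{equation}
This follows from \cite[(4.1)]{CV13}, which is the same inequality with an extra factor $L^\al$ next to $q$ and an extra factor $2$ in the last term.

\subsection{Equilibrium states}

For continuous $\psi$ let $S_n\psi=\sum_{j<n}\psi\circ f^j$. A set $E$ is $(n,\vep)$-separated if any two of its points are more than $\vep$ apart at some time $0\le j<n$. The topological pressure is
$$
\Ptop(f,\psi)=\lim_{\vep\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S_n\psi(x)},
$$
where $E$ runs over the $(n,\vep)$-separated sets. By the variational principle \cite[Theorem~9.10]{Wa82}, it equals the supremum of $h_\eta(f)+\int\psi\,d\eta$ over invariant probabilities $\eta$. The maximizers are the \emph{equilibrium states}. For statements about them, the closeness of $L$ to $1$ includes
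\begin{equation}\label{eq.dim}
e^{\osc\phi}\,\frac{(D-q)\si^{-s}+qL^s}{D}<1\qquad\text{for some } s\ge m .
\end{equation}
Under the standing assumption $\osc\phi<\log D-\log q$ of \cite{CV13}, this holds for all $L$ near $1$: take $s$ large first. More precisely, it follows from the conditions on $L$ in \cite{VV10}; see Lemma~\ref{l.compare}.

\subsection{The theorem}

The Ruelle--Perron--Frobenius operator of a potential $\psi$ is
$$
\cL_\psi\vr(x)=\sum_{f(y)=x}e^{\psi(y)}\vr(y).
$$
We write $\cL=\cL_\phi$ and denote by $\la$ its spectral radius on $C^0(M,\R)$.

\begin{maintheorem}\label{thm.A}
Assume (H1), (H2) and (P), with $L\le 2$ and \eqref{eq.tau}.
\begin{enumerate}
\item[(a)] There are a unique probability $\nu$ with $\cL^*\nu=\la\nu$, a strictly positive $h\in C^\al(M,\R)$ with $\cL h=\la h$ and $\int h\,d\nu=1$, and $C>0$, such that
\begin{equation}\label{eq.conv}
\Big\|\la^{-n}\cL^n\vr-h\int\vr\,d\nu\Big\|_\al\le C\tau^n\|\vr\|_\al
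\qquad\text{for all } n\ge0,\ \vr\in C^\al(M,\R).
\end{equation}
Thus $\cL$ has a spectral gap on H\"older functions: $\la$ is a simple eigenvalue, and the rest of the spectrum lies in $\{|z|\le\tau\la\}$.
\item[(b)] If \eqref{eq.dim} holds, then $\Ptop(f,\phi)=\log\la$, and $\mu=h\nu$ is the unique equilibrium state of $(f,\phi)$. In particular $d\mu/d\nu$ is H\"older continuous.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor.decay}
In the setting of (a), $\mu=h\nu$ is invariant, and for $\vr\in L^1(\nu)$, $\psi\in C^\al(M,\R)$ and $n\ge0$,
$$
\Big|\int(\vr\circ f^n)\,\psi\,d\mu-\int\vr\,d\mu\int\psi\,d\mu\Big|
\le C\tau^n\,\|\vr\|_{L^1(\nu)}\,\|\psi h\|_\al .
$$
\end{maincorollary}

\section{Preliminaries}\label{s.prelim}

Put $\ell=L$ on $\cA$ and $\ell=\si^{-1}$ outside $\cA$. By (H2), each point has at most $q$ preimages in $\cA$. For continuous $\psi$ let $\omega_\psi(\vep)=\sup\{|\psi(x)-\psi(y)|:d(x,y)\le\vep\}$.

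\subsection{Matching of preimages}

\begin{lemma}\label{l.branches}
There are $r,\de_0>0$ such that, for every $x\in M$, the map $f$ is injective on $B(x,r)$, and each $y\in B(f(x),\de_0)$ has a preimage $x'\in B(x,r)$ with
$$
d(x,x')\le \ell_*(x)\,d(f(x),y),\qquad\text{where } \ell_*(x)=\min_{B(x,r)}\ell .
$$
Moreover, \eqref{eq.pair} holds for $\de=\de_0$.
\end{lemma}

\begin{proof}
Apply Lebesgue's covering lemma to the compact sets $M\setminus\cA$ and $M$. It gives $r>0$ such that every ball $B(z,2r)$ lies in some $U_p$ with $L(p)\le\ell(z)$. Since $f$ is open and $M$ is compact, there is $\de_0>0$ with $f(B(x,r))\supset B(f(x),\de_0)$ for all $x$. The first assertion follows because $B(x,r)\subset B(z,2r)$ for every $z\in B(x,r)$.

If $d(x,y)<\de_0$, pair each preimage $x_i$ of $x$ with the preimage $y_i\in B(x_i,r)$ of $y$. The $y_i$ are distinct, as $f$ is injective on $B(y_i,r)$. Listing first the $x_i$ that lie in $\cA$ gives \eqref{eq.pair}.
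\end{proof}

\subsection{An upper bound for the pressure}

\begin{proposition}\label{p.pressure}
Let $\psi$ and $g>0$ be continuous, and let $s\ge m$ and $\Lambda>0$. If
$$
\cL_\psi g\le\Lambda g\qquad\text{and}\qquad e^{\sup\psi}\big((D-q)\si^{-s}+qL^s\big)\le\Lambda,
$$
then $\Ptop(f,\psi)\le\log\Lambda$.
\end{proposition}

\begin{proof}
The first hypothesis gives $\cL_\psi^j1\le K\Lambda^j$, with $K=\sup g/\inf g$. The second gives $\cL_{\psi+s\log\ell}1\le\Lambda$. Fix $n$ and put $W(z)=\sum_{j=0}^n\prod_{i=j}^{n-1}\ell(f^iz)^s$, an empty product being $1$. For every $y\in M$,
\begin{equation}\label{eq.W}
\sum_{f^n(z)=y}W(z)\,e^{S_n\psi(z)}
=\sum_{j=0}^n\big(\cL_{\psi+s\log\ell}^{\,n-j}\,\cL_\psi^{\,j}1\big)(y)\le K(n+1)\Lambda^n .
\end{equation}

Let $\vep<\min\{r,\de_0,1\}$ and let $E$ be $(n,2\vep)$-separated. For $x\in E$ put
$$
R(x)=\max_{0\le j\le n}\prod_{i=j}^{n-1}\ell_*(f^ix)\ge1,
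\qquad B_x=B\big(f^nx,\ \vep/R(x)\big).
$$
Given $y\in B_x$, apply Lemma~\ref{l.branches} at $f^{n-1}x,\dots,f(x),x$ in turn. This produces $z\in f^{-n}(y)$ with
$$
d(f^jx,f^jz)\le d(f^nx,y)\prod_{i=j}^{n-1}\ell_*(f^ix)<\vep\qquad(0\le j\le n),
$$
the bound at each step allowing the next one. Hence $S_n\psi(x)\le S_n\psi(z)+n\omega_\psi(\vep)$. Also $\ell_*(f^ix)\le\ell(f^iz)$, so $R(x)^s\le W(z)$. For fixed $y$, different points $x\in E$ give different points $z$, because $E$ is separated. By \eqref{eq.W},
$$
\sum_{x\in E}1_{B_x}(y)\,R(x)^s\,e^{S_n\psi(x)}\le K(n+1)\Lambda^ne^{n\omega_\psi(\vep)}
\qquad\text{for all } y\in M.
$$
There is $c>0$ such that every ball of radius $\rho\le1$ has volume at least $c\rho^m\ge c\rho^s$. So $\vol(B_x)R(x)^s\ge c\vep^s$, and integration in $y$ yields
$$
c\vep^s\sum_{x\in E}e^{S_n\psi(x)}\le\vol(M)\,K(n+1)\Lambda^ne^{n\omega_\psi(\vep)} .
$$
Take exponential growth rates in $n$, and then let $\vep\to0$.
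\end{proof}

\section{Ruelle--Perron--Frobenius operator in $C^\al(M,\R)$: spectral gap and consequences}\label{s.gap}

Adding a constant to $\phi$ affects neither the hypotheses nor the conclusions, so we assume $e^{\inf\phi}=1/D$. Then $\cL1\ge1$, and (P) gives $e^\phi\le e^{\vep_\phi}/D$ and $|e^\phi|_\al\le\vep_\phi/D$.

\subsection{The spectral gap}

\begin{lemma}\label{l.zero}
The operator $\cL$ is bounded on $C^\al(M,\R)$. If $\vr\in C^\al(M,\R)$ has a zero, then
$$
\|\vr\|_0\le N\diam(M)^\al\,[\vr]\qquad\text{and}\qquad[\cL\vr]\le\tau[\vr].
$$
\end{lemma}

\begin{proof}
Let $\vr\in C^\al(M,\R)$ and $t=d(x,y)<\de$, and pair the preimages as in \eqref{eq.pair}. For $i>q$ we have $|\vr(x_i)-\vr(y_i)|\le\si^{-\al}[\vr]t^\al$. For $i\le q$, cut a shortest path from $x_i$ to $y_i$ into two pieces, of lengths at most $t$ and $(L-1)t\le t$. This gives $|\vr(x_i)-\vr(y_i)|\le(1+(L-1)^\al)[\vr]t^\al$. Since
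$$
|\cL\vr(x)-\cL\vr(y)|\le\sum_ie^{\phi(x_i)}|\vr(x_i)-\vr(y_i)|+\|\vr\|_0\sum_i|e^{\phi(x_i)}-e^{\phi(y_i)}|,
$$
we obtain
\begin{equation}\label{eq.LY}
[\cL\vr]\le e^{\vep_\phi}\,\frac{(D-q)\si^{-\al}+q\,(1+(L-1)^\al)}{D}\,[\vr]+\vep_\phi L^\al\|\vr\|_0 .
\end{equation}
Thus $\cL$ is bounded. If $\vr$ has a zero, then $\|\vr\|_0\le\diam(M)^\al|\vr|_\al\le N\diam(M)^\al[\vr]$, and the right side of \eqref{eq.LY} is at most $\tau[\vr]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}(a)]
By the Schauder--Tychonoff theorem, the weak$^*$ continuous map $\eta\mapsto\cL^*\eta/\int\cL1\,d\eta$ fixes some probability $\nu$. Thus $\cL^*\nu=\la\nu$ with $\la=\int\cL1\,d\nu\ge1$; we check below that this number is the spectral radius.

The closed hyperplane $E_0=\{\vr\in C^\al(M,\R):\int\vr\,d\nu=0\}$ is $\cL$-invariant. Each of its elements has a zero, since $M$ is connected. By Lemma~\ref{l.zero}, $[\,\cdot\,]$ is a norm on $E_0$ equivalent to $\|\cdot\|_\al$, and in this norm
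\begin{equation}\label{eq.contract}
\|\cL|_{E_0}\|\le\tau<1\le\la .
\end{equation}
Since $\cL1-\la\in E_0$, the functions
$$
\la^{-n}\cL^n1=1+\sum_{j=0}^{n-1}\la^{-j-1}\cL^j(\cL1-\la)
$$
converge in $C^\al(M,\R)$. Their limit satisfies $h\ge0$, $\cL h=\la h$ and $\int h\,d\nu=1$. If $h$ had a zero, Lemma~\ref{l.zero} would give $\la[h]\le\tau[h]$, hence $[h]=0$ and $h\equiv0$. Therefore $h>0$.

Now $C^\al(M,\R)=\R h\oplus E_0$ is an invariant splitting, and \eqref{eq.contract} applied to $\vr-h\int\vr\,d\nu$ gives \eqref{eq.conv}. The description of the spectrum follows by complexifying this splitting. The norm of $\cL^n$ on $C^0(M,\R)$ is $\|\cL^n1\|_0$, so $\la$ is the spectral radius there too. Finally, if $\nu'$ is a probability with $\cL^*\nu'=\la\nu'$, integrating \eqref{eq.conv} gives $\int\vr\,d\nu'=\int h\,d\nu'\int\vr\,d\nu$ for all H\"older $\vr$, so $\nu'=\nu$.
\end{proof}

\subsection{Consequences of the spectral gap}

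The equality of measures $\cL^*\nu=\la\nu$ means that $\int\cL\vr\,d\nu=\la\int\vr\,d\nu$ for every Borel function $\vr\in L^1(\nu)$. Since $\cL((\vr\circ f)\psi)=\vr\,\cL\psi$, it follows that
$$
\int(\vr\circ f^n)\,\psi\,d\mu=\int\vr\cdot\la^{-n}\cL^n(\psi h)\,d\nu .
$$
Taking $\psi=1$ shows that $\mu$ is invariant, and \eqref{eq.conv} then gives Corollary~\ref{cor.decay}.

We turn to Theorem~\ref{thm.A}(b). With our normalization, \eqref{eq.dim} gives
\begin{equation}\label{eq.strict}
e^{\sup\phi}\big((D-q)\si^{-s}+qL^s\big)<1\le\la .
\end{equation}

\subsubsection{Existence of an equilibrium state}

Proposition~\ref{p.pressure}, with $g=h$ and $\Lambda=\la$, gives $\Ptop(f,\phi)\le\log\la$. For the reverse inequality, take a finite Borel partition $\cP$ into sets of diameter less than $\vep<r$. Let $P_n(x)$ be the element of $\cP^n=\bigvee_{j<n}f^{-j}\cP$ that contains $x$. The map $f^n$ is injective on $P_n(x)$, so
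$$
\mu(P_n(x))=\la^{-n}\int\cL^n\big(h\,1_{P_n(x)}\big)\,d\nu
\le\|h\|_0\,\la^{-n}e^{S_n\phi(x)+n\omega_\phi(\vep)} .
$$
Take logarithms and integrate against $\mu$:
$$
H_\mu(\cP^n)\ge n\Big(\log\la-\int\phi\,d\mu-\omega_\phi(\vep)\Big)-\log\|h\|_0 .
$$
Dividing by $n$, and letting $n\to\infty$ and then $\vep\to0$, we get $h_\mu(f)+\int\phi\,d\mu\ge\log\la$. Hence $\Ptop(f,\phi)=\log\la$ and $\mu$ is an equilibrium state.

\subsubsection{Uniqueness of the equilibrium state}

Let $\eta$ be an equilibrium state. For continuous $u$ put
$$
Qu=\frac{\cL(hu)}{\la h},\qquad\psi=u-(Qu)\circ f ,
$$
so that $\cL(\psi h)=0$. For small $t$ we have $e^{t\psi}\le1+t\psi+t^2\|\psi\|_0^2$, and therefore
$$
\cL_{\phi+t\psi}h=\cL(e^{t\psi}h)\le\la\big(1+t^2\|\psi\|_0^2\big)h .
$$
The strict inequality \eqref{eq.strict} remains true for $\phi+t\psi$ when $t$ is small. So Proposition~\ref{p.pressure} applies with $\Lambda=\la(1+t^2\|\psi\|_0^2)$, and
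$$
\log\la+t\int\psi\,d\eta=h_\eta(f)+\int(\phi+t\psi)\,d\eta
\le\Ptop(f,\phi+t\psi)\le\log\la+t^2\|\psi\|_0^2 .
$$
As $t$ may have either sign, $\int\psi\,d\eta=0$. By invariance of $\eta$, this says that $\int u\,d\eta=\int Qu\,d\eta$ for all continuous $u$. For H\"older $u$, iteration and \eqref{eq.conv} give
$$
\int u\,d\eta=\int Q^nu\,d\eta=\int\frac{\la^{-n}\cL^n(hu)}{h}\,d\eta\ \longrightarrow\ \int u\,d\mu .
$$
Thus $\eta=\mu$, and Theorem~\ref{thm.A} is proved. \qed

\section{An example and comments on the hypotheses}\label{s.examples}

For $0<\gamma<1$, let $c_\gamma$ be the exponential growth rate of the number of words of length $n$, in the alphabet $\{1,\dots,\#\cU\}$, that have more than $\gamma n$ letters in $\{1,\dots,q\}$. In \cite[Section~3.1]{VV10} it is assumed that, for some $\gamma$ and some $\vep_0>0$,
\begin{equation}\label{eq.VV}
\begin{gathered}
c_\gamma<\log q+\vep_0/4,\qquad\si^{-(1-\gamma)}L^\gamma<1,\\
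\osc\phi<\log D-\log q-\vep_0-m\log L .
\end{gathered}
\end{equation}
These are the conditions under which the results on equilibrium states quoted in \cite{CV13} are proved.

\begin{lemma}\label{l.compare}
Conditions \eqref{eq.VV} imply \eqref{eq.dim}.
\end{lemma}

\begin{proof}
Let $G(s)=\log((D-q)\si^{-s}+qL^s)$. Since $c_\gamma+m\log L<\log D-\osc\phi$, it suffices to show that $\inf_{s\ge m}G(s)\le c_\gamma+m\log L$. If $L=1$, then $G(s)\to\log q\le c_\gamma$ as $s\to\infty$. If $L>1$, let $s$ minimize $G$ on $[m,\infty)$, and put $a=qL^se^{-G(s)}$. Then
$$
G'(s)=a\log L-(1-a)\log\si\ge0,
$$
with equality unless $s=m$. Hence $sG'(s)\le m\log L$, and $a>\gamma$ by the second condition in \eqref{eq.VV}. A direct computation gives
$$
G(s)-sG'(s)=a\log\frac qa+(1-a)\log\frac{D-q}{1-a}.
$$
By Stirling's formula, the right side is the growth rate of $\binom nkq^k(D-q)^{n-k}$ for $k=\lceil an\rceil$. It is at most $c_\gamma$, because $a>\gamma$ and $\#\cU\ge D$.
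\end{proof}

The conditions displayed in \cite{CV13} are
\begin{equation}\label{eq.CV}
c_\gamma<\log D-\osc\phi,\qquad\si^{-(1-\gamma)}L^\gamma<1,\qquad\vep_\phi<\log D-\log q,
\end{equation}
together with \cite[(4.1)]{CV13}, which contains \cite[(3.2)]{CV13}. We now show that these alone do not give the statement about equilibrium states. The closeness of $L$ to $1$ must depend on the dimension, as it does in \eqref{eq.VV} and \eqref{eq.dim}.

\begin{example}\label{ex.dim}
Fix any $L\in(1,2]$ and $\al\in(0,1]$. We construct a smooth local diffeomorphism of a flat torus that satisfies (H1), (H2), (P), \eqref{eq.CV} and \cite[(4.1)]{CV13} with $\phi=0$, but has no equilibrium state absolutely continuous with respect to $\nu$.

\emph{The map.} Choose $0<\kappa<1/10$ with $(1-10\kappa)^{-1}<L$. Take a compactly supported smooth flow on $\R^3$ that fixes $0$ and contains a suspended horseshoe. For small $t>0$, its time-$t$ map $T_0$ satisfies $\|dT_0-I\|\le\kappa$ and has entropy $b>0$ on a compact invariant set $K_0$. Choose $k$ with $kb\ge2\log8$ and $\si_0:=2^{1/k}\le1+\kappa$.

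For large $n$, let $m=3nk$ and write $\R^m=(\R^{3n})^k$. Let $O$ be the cyclic shift $(x_0,\dots,x_{k-1})\mapsto(x_{k-1},x_0,\dots,x_{k-2})$. The map $A=\si_0O$ sends the lattice $\Gamma=\prod_{j=0}^{k-1}\si_0^j\Z^{3n}$ into itself. It induces an endomorphism of $M=\R^m/\Gamma$ of degree $D=\si_0^m=8^n$.

Let $T$ be the product of $nk$ copies of $T_0$, and let $K=K_0^{nk}$. Fix $\rho$ so small that $B(0,4\rho)$ embeds in $M$ and the endomorphism $A$ is injective on it. After conjugating $T_0$ by a homothety, we may assume $K\subset B(0,\rho)$. Let $0\le\beta\le1$ be smooth, equal to $1$ on $B(0,\rho)$ and supported in $B(0,2\rho)$, with $|\nabla\beta|\le2/\rho$. Put
$$
S=\id+\beta\cdot(\si_0^{-1}T-\id).
$$
The map $\si_0^{-1}T-\id$ vanishes at $0$ and is $2\kappa$-Lipschitz, so $\|dS-I\|\le10\kappa$. Thus $S$ is a diffeomorphism supported in $B(0,2\rho)$, which we regard as a diffeomorphism of $M$. Set $f=A\circ S$.

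\emph{The hypotheses.} Condition (H1) holds with $\cA=B(0,3\rho)$ and $\si=\si_0^{1/2}$, taking $L(p)$ slightly larger than $\|df(p)^{-1}\|$. The torus is covered by $m+1$ diagonal translates of an open fundamental parallelepiped. Each of them lifts under $f$ to $D$ open sets on which $f$ is injective. Adding $\cA$ gives (H2), with $q=1$ and $\#\cU\le(m+1)D+1$. Fix $\gamma>0$, independent of $n$, with $\si^{-(1-\gamma)}L^\gamma<1$. For large $n$,
$$
c_\gamma\le\log2+(1-\gamma)\log\#\cU<\log D,
\qquad\frac{(D-1)\si^{-\al}+L^\al(1+(L-1)^\al)}{D}<1 .
$$
Since $\phi=0$, we may take $\vep_\phi$ as small as we wish. All the stated hypotheses follow.

\emph{The entropy.} On $K$ we have $f=OT$, and $O$ commutes with $T$, so $f^k=T^k$ there. Hence $\Ptop(f,0)\ge nkb\ge2\log D$. On the other hand $\la=D$ and $h=1$, so $\mu=\nu$ and $\nu(\cA)=D^{-1}\int\cL1_\cA\,d\nu\le1/D$. Ruelle's inequality \cite{Ru78} bounds the entropy of an invariant probability of a $C^1$ map by the integrated sum of its positive Lyapunov exponents. As $\|df\|=\si_0$ outside $\cA$ and $\|df\|\le2\si_0$ on $\cA$, for large $n$ it gives
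$$
h_\nu(f)\le m\int\log^+\|df\|\,d\nu\le\log D+\frac{m\log2}{D}<2\log D .
$$
So $\nu$ is not an equilibrium state. By Corollary~\ref{cor.decay} it is ergodic, and hence no other invariant probability is absolutely continuous with respect to it.
\end{example}

\end{document}
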